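\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\Pic{{\rm Pic}}
\def\Aut{{\rm Aut}}
\def\Hir{{\rm Hir}}
\def\LKP{{\rm LKP}}
\def\C{{\mathbb C}}
\def\Sym{{\mathfrak S}}
\def\pd{\partial}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{A Gaussian proof of the Shadrin--Zvonkine theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In~\cite{ShaZvo} S.~Shadrin and D.~Zvonkine proved an analogue of the
Witten--Kontsevich theorem for the conjectural Picard varieties
$\Pic_{g,n}$ of I.~P.~Goulden, D.~M.~Jackson, and
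R.~Vakil~\cite{GoJaVa}. It says that a generating series $U$ for the
expected intersection numbers of $\psi$-classes solves both the
Hirota equations and the linearized KP equations.

Their proof, modeled on~\cite{KazLan}, builds a $\tau$-function out of
Hurwitz numbers and carries it to $U$ by a change of variables. The
simplest proof that we know of is Shadrin's~\cite{Shadrin}. It takes
the same road with the technique of M.~Kazarian~\cite{Kazarian}, and
it also treats the $\Lambda$-classes (see~\cite{ShSpZv} for a further
extension). It uses the cut-and-join equation and quotes the fact that
the cut-and-join operator and the generator of the change of variables
are infinitesimal symmetries of the hierarchy. One then conjugates the
first operator by the flow of the second, transforms the unstable
terms, extracts the lowest order in an auxiliary parameter, and
recognizes $U$ by means of the string equation.

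We give a proof in which none of these steps occurs. We compute $U$
outright as a Gaussian mean in two variables $z$ and $w$. Because $z$
and $w$ are independent, substituting this expression into any Hirota
equation gives $0-P+P=0$. No result about integrable systems is used.
The only inputs are textbook facts on the characters of symmetric
groups and the formula of~\cite{GoJaVa} on which the very definition
of $U$ rests. That formula is reproved in the appendix.

\subsection{The brackets}

Throughout the paper, $d=b_1+\cdots+b_n$, $r=2g-1+n$, and
$$
S(x)=\frac{e^{x/2}-e^{-x/2}}{x}=1+\frac{x^2}{24}+\cdots .
$$

\begin{definition}
Consider the genus~$g$, degree~$d$ coverings of the sphere that are
totally ramified over~$0$, have $n$ labeled poles of orders
$b_1,\dots,b_n$, and are simply branched over $r$ other prescribed
points. The {\em Hurwitz number} $h_{g;b_1,\dots,b_n}$ counts them
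with weights $1/|\Aut|$.
\end{definition}

By~\cite[Theorem~3.1]{GoJaVa}, or by the appendix,
\begin{equation}\label{Eq:GJV}
\frac{h_{g;b_1,\dots,b_n}}{r!\,d}
= d^{\,2g-3+n}\;[x^{2g}]\;\frac{S(b_1x)\cdots S(b_nx)}{S(x)} .
\end{equation}
For $(g,n)\ne(0,1),(0,2)$ this is a polynomial in $b_1,\dots,b_n$ of
degree $4g-3+n$.

\begin{definition}
If $\sum k_i=4g-3+n$ for some integer $g\ge0$, the {\em bracket}
$\left<\tau_{k_1}\cdots\tau_{k_n}\right>$ is the coefficient of
$b_1^{k_1}\cdots b_n^{k_n}$ in~(\ref{Eq:GJV}). All other brackets are
zero. We put
$$
F=\sum_{n\ge1}\frac1{n!}\sum_{k_1,\dots,k_n\ge0}
\left<\tau_{k_1}\cdots\tau_{k_n}\right>t_{k_1}\cdots t_{k_n},
\qquad
U=\frac{\pd^2F}{\pd t_0^2}.
$$
\end{definition}

The conjecture of~\cite{GoJaVa} identifies the bracket with
$\int_{\Pic_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}$. As
in~\cite{ShaZvo}, the statements below do not depend on it.

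\subsection{Results}

Put $T_i=t_{i-1}/(i-1)!$ and
$$
\xi(z)=\sum_{i\ge1}T_i\frac{z^i}{i}
=\sum_{k\ge0}t_k\frac{z^{k+1}}{(k+1)!},
\qquad
X=e^{\xi(z)-\xi(w)},
\qquad
K=\frac{X-1}{z-w}.
$$
Thus $K$ is a power series in the $T_i$ with coefficients in
$\C[z,w]$. Linear functionals on $\C[z,w]$ will be applied to power
series coefficient by coefficient. The {\em Gaussian mean} is the
functional $E$ determined by
\begin{equation}\label{Eq:E}
E\,e^{xz+yw}=e^{x^2/2}\,e^{-y^2/2}.
\end{equation}
Informally, $z$ and $w$ are independent Gaussian variables of
variances $1$ and~$-1$.

\begin{theorem}\label{Thm:Gauss}
We have $U=EK$.
\end{theorem}

This is proved in Section~\ref{Sec:Gauss}. In
Section~\ref{Sec:Hirota} we write out the equations of the hierarchy
and deduce the main theorem of~\cite{ShaZvo}.

\begin{theorem}\label{Thm:main}
{\rm (Shadrin, Zvonkine \cite[Theorem~2]{ShaZvo})}
For every constant~$c$, zero included, $c+U$ solves all the Hirota
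equations in $T_1,T_2,\dots$, that is, it is a $\tau$-function of the
KP hierarchy. Moreover, $U$ solves the linearized KP equations in
these variables.
\end{theorem}

The companion statement on Hurwitz numbers,
\cite[Theorem~1]{ShaZvo}, is not needed here. It comes out as a
by-product (Corollary~\ref{Cor:H}).

\begin{example}
The coefficient of $t_k$ in $K$ is
$(z^k+z^{k-1}w+\cdots+w^k)/(k+1)!$. Hence Theorem~\ref{Thm:Gauss}
gives
$$
\left<\tau_0^2\tau_4\right>=\frac{3-1+3}{5!}=\frac1{24},
\qquad
\left<\tau_0^2\tau_8\right>=\frac{105-15+9-15+105}{9!}=\frac1{1920}.
$$
These are the values of $\left<\tau_2\right>$ and
$\left<\tau_6\right>$ listed in~\cite{ShaZvo}, as the string equation
requires.
\end{example}

\subsection{Acknowledgments}

Several ingredients are borrowed. Proposition~\ref{Prop:Un} is a
restatement of part of the formula of~\cite{GoJaVa}, and the appendix
is a version of the character proof given there. The treatment of hook
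characters by exterior powers is classical; see~\cite{Zagier}. The
solutions in Proposition~\ref{Prop:split} are the $1\times1$ case of
the Gram determinant solutions of KP~\cite{Nakamura,LiuMan}, and the
hook expansion of the Hurwitz series is already in~\cite{ShaZvo}.
Shadrin~\cite{Shadrin} obtained the formula $U=\exp(M_2)\,T_1$, where
$M_2$ is an operator of cut-and-join type, so
Theorem~\ref{Thm:Gauss} can be read as an evaluation of his
exponential. What we have not seen elsewhere is
Theorem~\ref{Thm:Gauss} and its use to prove Theorem~\ref{Thm:main}.

\section{Intersection numbers and the Gaussian mean}
\label{Sec:Gauss}

In this section $b_1,\dots,b_n$ are formal variables, still with
sum~$d$. A power series $G(t_0,t_1,\dots)$ without constant term is
determined by its {\em $n$-point functions}
$$
G_n=\sum_{k_1,\dots,k_n\ge0}
\left.\frac{\pd^nG}{\pd t_{k_1}\cdots\pd t_{k_n}}\right|_{t=0}
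b_1^{k_1}\cdots b_n^{k_n},\qquad n\ge1 .
$$
We compute them for $U$ and for $K$.

\begin{proposition}\label{Prop:Un}
We have $U_n=d^{\,n-1}\,S(b_1d)\cdots S(b_nd)$.
\end{proposition}

\paragraph{Proof.}
The part of top degree in~(\ref{Eq:GJV}) is obtained by replacing the
denominator $S(x)$ with~$1$. To insert $\tau_0^2$ in the bracket, we
replace $n$ with $n+2$ and set $b_{n+1}=b_{n+2}=0$. Since $S(0)=1$ and
$S$ is even, this gives
$$
U_n=\sum_{g\ge0}d^{\,2g-1+n}\,[x^{2g}]\prod_{i=1}^nS(b_ix)
=d^{\,n-1}\prod_{i=1}^nS(b_id).
$$
\qed

\paragraph{Proof of Theorem~\ref{Thm:Gauss}.}
Both $U$ and $K$ vanish at $t=0$, the former because
$\left<\tau_0^2\right>=0$. Differentiation in $t_k$ multiplies $X$ by
$(z^{k+1}-w^{k+1})/(k+1)!$. Therefore, with $u=(z+w)/2$ and $v=z-w$,
$$
K_n=\frac1{z-w}\prod_{i=1}^n\frac{e^{b_iz}-e^{b_iw}}{b_i}
=e^{du}\;v^{n-1}\prod_{i=1}^nS(b_iv).
$$
Setting $x=d/2+s$ and $y=d/2-s$ in~(\ref{Eq:E}) we get
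$E\,e^{du+sv}=e^{ds}$, that is,
$$
E\,(e^{du}v^m)=d^{\,m}\qquad\text{for all } m\ge0.
$$
So applying $E$ to $K_n$ erases $e^{du}$ and turns $v$ into $d$. By
Proposition~\ref{Prop:Un} the result is $U_n$. \qed

\section{Hirota equations and hook diagrams}
\label{Sec:Hirota}

We take the equations exactly as they are defined in~\cite{ShaZvo}.
For a partition $\mu$ of $m$, let $\chi_\mu$ be the corresponding
irreducible character of the symmetric group $\Sym_m$, and put
$$
D_\mu=\sum_{\lambda=(\lambda_1,\dots,\lambda_k)\,\vdash\,m}
\frac{\chi_\mu(\lambda)}{|\Aut(\lambda)|}\;
\frac{\pd^k}{\pd T_{\lambda_1}\cdots\pd T_{\lambda_k}} .
$$
Here $\Aut(\lambda)$ is the group permuting equal parts of~$\lambda$.

\begin{definition}
The {\em Hirota equations} are $\Hir_{i,j}(\tau)=0$ for
$2\le i\le j$, where
$$
\Hir_{i,j}(\tau)=\tau\cdot D_{(j,i)}\tau
-D_{(i-1)}\tau\cdot D_{(j,1)}\tau
+D_{(j)}\tau\cdot D_{(i-1,1)}\tau .
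$$
The {\em linearized KP equations} are $\LKP_{i,j}(G)=0$, where
$\LKP_{i,j}(G)$ is the part of $e^{-2G}\,\Hir_{i,j}(e^G)$ that is
linear in~$G$. The five operators above annihilate constants, so
$$
\LKP_{i,j}(G)=D_{(j,i)}G .
$$
\end{definition}

For $a,l\ge0$ we write $(a|l)$ for the {\em hook} partition
$(a+1,1^l)$.

\begin{lemma}\label{Lem:hook}
We have $D_{(a|l)}K=z^a(-w)^lX$. If $\mu$ is nonempty and is not a
hook, then $D_\mu K=0$.
\end{lemma}

\paragraph{Proof.}
Let $\sigma\in\Sym_m$ have cycle type~$\lambda$. It acts on
$\C^m=\C\oplus V$, where $V$ is the standard representation. The
exterior power $\bigwedge^lV$ is the irreducible representation
attached to $(m-l,1^l)$, see \cite[Proposition~3.12 and
Exercise~4.6]{FulHar}. Computing $\det(z-w\sigma)$ first cycle by
cycle and then on $\C\oplus V$, we find
\begin{equation}\label{Eq:det}
\prod_i(z^{\lambda_i}-w^{\lambda_i})
=(z-w)\sum_{a+l=m-1}z^a(-w)^l\,\chi_{(a|l)}(\lambda).
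\end{equation}
On the other hand, $\pd/\pd T_i$ multiplies $X$ by $(z^i-w^i)/i$. So
for $\mu\vdash m\ge1$,
$$
(z-w)\,D_\mu K=D_\mu X
=X\sum_{\lambda\vdash m}
\frac{\chi_\mu(\lambda)}{|\Aut(\lambda)|\prod\lambda_i}
\prod_i(z^{\lambda_i}-w^{\lambda_i}).
$$
The denominator is the order of the centralizer of~$\sigma$. Hence the
sum is the scalar product of $\chi_\mu$ with the class
function~(\ref{Eq:det}), and the lemma follows from the orthonormality
of characters. \qed

\medskip

Call a linear functional $\Phi$ on $\C[z,w]$ {\em split} if
$\Phi(z^aw^l)=\alpha_a\gamma_l$ for two sequences $\alpha$
and~$\gamma$. These sequences, and the constant $c$ below, may lie in
any commutative $\C$-algebra.

\begin{proposition}\label{Prop:split}
If $\Phi$ is split, then $\tau=c+\Phi K$ solves the Hirota equations
and the linearized KP equations for every~$c$.
\end{proposition}

\paragraph{Proof.}
For $2\le i\le j$ the partition $(j,i)$ is not a hook, so
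$D_{(j,i)}\tau=0$ by Lemma~\ref{Lem:hook}. These are the linearized
equations. For hooks the lemma gives
$$
D_{(a|l)}\tau
=\Phi\bigl(z^ae^{\xi(z)}\cdot(-w)^le^{-\xi(w)}\bigr)=A_aB_l ,
$$
where $A_a$ is obtained from $z^ae^{\xi(z)}$ by replacing each $z^k$
with $\alpha_k$, and $B_l$ from $(-w)^le^{-\xi(w)}$ by replacing each
$w^k$ with $\gamma_k$. Therefore
$$
\Hir_{i,j}(\tau)=0-A_{i-2}B_0\cdot A_{j-1}B_1
+A_{j-1}B_0\cdot A_{i-2}B_1=0 .
$$
\qed

\paragraph{Proof of Theorem~\ref{Thm:main}.}
The functional $E$ is split by~(\ref{Eq:E}), and $U=EK$ by
Theorem~\ref{Thm:Gauss}. Apply Proposition~\ref{Prop:split}. \qed

\begin{remark}
A $\tau$-function is also commonly defined by the full set of
Pl\"ucker relations on its coefficients in the basis of Schur
polynomials
$$
s_\mu=\sum_{\lambda}\frac{\chi_\mu(\lambda)}{|\Aut(\lambda)|}
\prod_i\frac{T_{\lambda_i}}{\lambda_i}.
$$
This form is just as quick to check. By orthonormality the coefficient
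of $s_\mu$ in a series $G$ is $D_\mu G|_{T=0}$, so
Lemma~\ref{Lem:hook} gives
\begin{equation}\label{Eq:Schur}
\Phi K=\sum_{a,l\ge0}(-1)^l\alpha_a\gamma_l\,s_{(a|l)}.
\end{equation}
Identify $s_\mu$ with the wedge product
$e_{1-\mu_1}\wedge e_{2-\mu_2}\wedge\cdots$ of basis vectors $e_k$,
$k\in\mathbb Z$. Then $(-1)^ls_{(a|l)}$ is $e_1\wedge e_2\wedge\cdots$
with $e_{-a}$ written in place of $e_{l+1}$. Treat $c$ as an
indeterminate and put $\varphi=c^{-1}\sum_a\alpha_ae_{-a}$. Since
$\varphi\wedge\varphi=0$,
$$
c+\Phi K=c\cdot(e_1+\gamma_0\varphi)\wedge(e_2+\gamma_1\varphi)
\wedge\cdots .
$$
This vector is decomposable. So every Pl\"ucker relation holds for
$c+\Phi K$ identically in~$c$, and in particular at $c=0$. For
$\Phi=E$, Equation~(\ref{Eq:Schur}) reads
$$
U=\sum_{a,l\ge0}(-1)^l\,(2a-1)!!\,(2l-1)!!\;s_{(2a|2l)},
\qquad (-1)!!=1 .
$$
\end{remark}

\section*{Appendix: On one-part Hurwitz numbers}

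\renewcommand{\thesection}{A}
\setcounter{proposition}{0}

Identity~(\ref{Eq:det}) also yields the formula of Goulden, Jackson,
and Vakil from which we started.

\paragraph{Proof of Equation~(\ref{Eq:GJV}).}
Write $b=(b_1,\dots,b_n)$. For any integer $r\ge0$, let $N_r$ be
$|\Aut(b)|/d!$ times the number of ways to write the identity of
$\Sym_d$ as the product of a $d$-cycle, $r$ transpositions, and a
permutation of type~$b$, in this order. Such factorizations are the
monodromies of our coverings, which are connected because of the
$d$-cycle. By the Riemann--Hurwitz formula, $N_r=h_{g;b}$ if
$r=2g-1+n$ with an integer $g\ge0$, and $N_r=0$ otherwise. The
Frobenius formula for counting factorizations (see~\cite{Zagier})
gives
$$
N_r=\frac1{d\,b_1\cdots b_n}\sum_{\mu\vdash d}
\chi_\mu((d))\,\chi_\mu(b)\,f_\mu^{\,r},
$$
where $f_\mu=\frac12\sum_i\mu_i(\mu_i-2i+1)$ is the scalar by which
the sum of all transpositions acts in the representation~$\mu$.

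Taking $\lambda=(d)$ in~(\ref{Eq:det}) shows that
$\chi_{(a|l)}((d))=(-1)^l$ for each of the $d$ hooks. As
$\sum_\mu\chi_\mu((d))^2=d$, the other characters vanish on a
$d$-cycle. Finally,
$$
f_{(a|l)}=\frac{a(a+1)}2-\frac{l(l+1)}2=\frac{d\,(a-l)}2 .
$$
Multiplying by $\beta^r/r!$ and summing over $r$ we obtain
\begin{equation}\label{Eq:Frob}
d\sum_{g\ge0}h_{g;b}\frac{\beta^{2g-1+n}}{(2g-1+n)!}
=\frac1{b_1\cdots b_n}\sum_{a+l=d-1}
(-1)^l\,e^{\beta f_{(a|l)}}\,\chi_{(a|l)}(b).
\end{equation}
Now use~(\ref{Eq:det}) with $z=e^{x/2}$, $w=e^{-x/2}$, and
$x=\beta d$. The right-hand side of~(\ref{Eq:Frob}) becomes
$x^{n-1}S(b_1x)\cdots S(b_nx)/S(x)$. Comparing the coefficients of
$\beta^{2g-1+n}$ gives~(\ref{Eq:GJV}). \qed

\begin{corollary}\label{Cor:H}
{\rm (\cite[Theorem~1]{ShaZvo})}
For every $c\in\C[[\beta]]$ the series
$$
c+\sum_{g\ge0,\;n\ge1}\frac1{n!}\,
\frac{\beta^{2g-1+n}}{(2g-1+n)!}
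\sum_{b_1,\dots,b_n\ge1}d\;h_{g;b_1,\dots,b_n}\,
T_{b_1}\cdots T_{b_n}
$$
solves the Hirota equations and the linearized KP equations.
\end{corollary}

\paragraph{Proof.}
By~(\ref{Eq:Frob}) and~(\ref{Eq:Schur}) this series is $c+\Phi K$,
where $\Phi$ is the split functional with
$\alpha_a=e^{\beta a(a+1)/2}$ and $\gamma_l=e^{-\beta l(l+1)/2}$.
Apply Proposition~\ref{Prop:split}. \qed

\end{document}
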